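# Smooth Dimension Reduction Near Hybrid Periodic Orbits Without Constant Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a periodic orbit of a hybrid dynamical system lies in a constant-dimensional invariant subsystem that attracts nearby trajectories faster than every exponential. The criterion is an asymptotic rank condition on the Poincaré map, imposed only along trajectories that stay near the orbit for all time. When it holds, the subsystem can be chosen $C^\infty$, together with a $C^\infty$ projection taking hybrid trajectories to reduced ones. The criterion is automatic for hyperbolic orbits and for asymptotically stable orbits. In the hyperbolic case the distance to the subsystem after $k$ cycles decays like $e^{-ck^2}$, and we find the optimal threshold for $c$. Every singular non-hyperbolic linearization occurs in a system with no $C^\infty$ reduction.

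## I. Introduction

A running animal or robot has many more degrees of freedom than its gait appears to use. One explanation is that its motion settles onto a low-dimensional *template* inside the full state space [3]. Because feet touch down and lift off, models of such motion are hybrid, and their transitions can destroy information: a plastic impact sends different velocities to the same state. The Poincaré map $P$ of a periodic gait may therefore have zero eigenvalues [4]. If $r$ eigenvalues are nonzero, one expects a template of dimension $r+1$.

Burden, Revzen and Sastry [1, Theorem 1] confirmed this when a high iterate of $P$ has constant rank near the fixed point. They obtained a smooth invariant subsystem that nearby trajectories reach in finite time. In [2, Theorem 2] they dropped the rank hypothesis for exponentially stable orbits, using a partial linearization of $P$ to construct a submanifold that attracts superexponentially. For exponentially stable dynamics there is also a theory of smooth factors and invariant foliations [6], [7], which has been applied to hybrid systems with invertible resets [5].

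For general orbits, invariant manifold theory provides manifolds and foliations of finite smoothness [8], [9], and topological partial linearizations of noninvertible maps [10]. The neighborhood typically shrinks as more derivatives are requested, and for center manifolds this loss is unavoidable [11], [12]. For planar holomorphic maps with exactly one zero eigenvalue, the relevant invariant curve may be only formal [13].

This paper replaces both the rank hypothesis of [1] and the stability hypothesis of [2] by one weaker condition, which is necessary as well as sufficient. Theorem 1 shows that the following are equivalent:

- $P$ is *asymptotically constant-rank* along the orbits that never leave a neighborhood of its fixed point;
- some $C^1$ subsystem attracts superexponentially;
- a $C^\infty$ subsystem attracts superexponentially, and the hybrid dynamics project onto it by a $C^\infty$ map that preserves time.

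The condition holds for every hyperbolic orbit, including saddles, with no non-resonance assumption. For these orbits we also find the sharp rate of attraction. It holds as well for every asymptotically stable orbit, however slow the convergence. The constant-rank case treated in [1] is exactly the case of attraction in bounded time. The statement with no hypothesis at all is true in every finite smoothness class and false in $C^\infty$.

The graph transform [8], the limit formula for conjugacies [14] and the interpolation inequality used below are classical, and the finite-smoothness statement is essentially classical too. The step that yields $C^\infty$, which we have not seen elsewhere, is a cutoff driven by an extra variable that records whether an orbit has ever left the neighborhood of interest. It keeps the artificial recurrence created by an ordinary cutoff from affecting regularity.

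### Organization

Section II studies a smooth noninvertible map near a fixed point. Section III transfers the results to hybrid systems and proves the main theorem. Section IV shows that the regularity and the rate cannot be improved, and Section V discusses consequences.

## II. Smooth Dynamical Systems

The main result of this section is Lemma 3, a normal form for a noninvertible map. Lemmas 1 and 2 prepare its proof. Lemmas 4 and 5 supply a converse and a rate.

### A. Preliminaries

Smooth means $C^\infty$. The letter $C$ denotes constants that depend neither on the iteration count $k$ nor on the point considered. A sequence is *negligible* if it is $O(\theta^k)$ for every $\theta>0$. This property survives shifts of the index, square roots, and multiplication by $C^k$.

We write $\sigma_j(L)$ for the $j$th largest singular value of a matrix, or zero if $j$ exceeds its size. Thus $\sigma_{j+1}(L)$ is the distance from $L$ to the matrices of rank at most $j$, and $\sigma_j(L_1LL_2)\le\|L_1\|\,\sigma_j(L)\,\|L_2\|$.

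For a continuous map $f$ and a compact set $K$ in its domain, let
$$K_k=\{z: z,f(z),\dots,f^k(z)\in K\}.$$
Let $\Lambda(K)$ be the union of all orbits $(z_j)_{j\in\mathbb Z}$, $z_{j+1}=f(z_j)$, contained in $K$. This set is compact and invariant. For each neighborhood $O$ of $\Lambda(K)$ there is $j_0$ such that
$$f^j(z)\in O\quad\text{whenever } z\in K_k,\ \ j_0\le j\le k-j_0. \tag{1}$$
Otherwise a diagonal argument would produce a bi-infinite orbit in $K$ through a point outside $\Lambda(K)$.

For a map $\varphi$ defined on a Euclidean space, $\|\varphi\|_q$ is the supremum norm of its derivatives of orders $0,\dots,q$, and $[\varphi]_q$ that of orders $1,\dots,q$.

**Proposition 1.**

*(i) We have $[\varphi\circ\psi]_q\le C[\varphi]_q(1+[\psi]_q)^q$. Hence $[\psi^k]_q=O(\Gamma^k)$, where $\Gamma$ depends only on $q$, the dimension and a bound for $[\psi]_q$. If $\psi$ is a diffeomorphism, $[\psi^{-1}]_q$ is bounded by a polynomial in $[\psi]_q$ and $[\psi^{-1}]_1$.*

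*(ii) Suppose $\|\varphi_{k+1}-\varphi_k\|_0=O(\theta^k)$ and $[\varphi_k]_{2q}=O(\Gamma^k)$, with $\Gamma\ge1$ and $\theta\Gamma<1$. Then $\varphi_k$ converges in $C^q$. In particular, if the differences are negligible and $[\varphi_k]_q$ grows at most exponentially for each $q$, the limit is smooth.*

Part (i) is the chain rule. Part (ii) follows by applying the interpolation inequality $\|\varphi\|_q\le C\|\varphi\|_0^{1/2}\|\varphi\|_{2q}^{1/2}$ (cf. [15]) to $\varphi_{k+1}-\varphi_k$.

### B. Invariant Graphs

**Lemma 1.** *Given an invertible $p\times p$ matrix $L$ and integers $d\ge0$, $q\ge1$, there is $\varepsilon>0$ with the following property. Let*
$$\Phi(x,y)=(Lx+u(x,y),\,v(x,y))$$
*on $\mathbb R^p\times\mathbb R^d$, where $u,v$ have bounded derivatives of all orders and $\|u\|_{2q},\|v\|_{2q}\le\varepsilon$. Then:*

*(i) $\Phi^k(\mathbb R^p\times\{0\})$ is the graph of a smooth map $h_k$ with $\|h_k\|_0\le1$, and $[h_k]_Q$ grows at most exponentially for every $Q$;*

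*(ii) $h_k$ converges in $C^q$ to a map $h$, and $\Phi$ restricts to a diffeomorphism of the graph of $h$;*

*(iii) $\Delta(x,y)=y-h(x)$ satisfies $|\Delta\circ\Phi|\le\frac12|\Delta|$.*

*Proof.* Put $\ell=1/\max(1,\|L^{-1}\|)$ and take $\varepsilon\le\ell/4$. Let $\varphi$ be $C^1$ and 1-Lipschitz. Then $g_\varphi(x)=Lx+u(x,\varphi(x))$ is a diffeomorphism of $\mathbb R^p$ whose inverse is $(2/\ell)$-Lipschitz. So $\Phi$ maps the graph of $\varphi$ onto the graph of the 1-Lipschitz map $\mathcal T\varphi=v(\cdot,\varphi)\circ g_\varphi^{-1}$. If $(x',y')=\Phi(x,y)$, comparison with $\Phi(x,\varphi(x))$ gives
$$|y'-\mathcal T\varphi(x')|\le2\varepsilon|y-\varphi(x)|. \tag{2}$$
Thus $h_k=\mathcal T^k0$ satisfies $\|h_k\|_0\le\varepsilon$ and $\|h_{k+1}-h_k\|_0\le(2\varepsilon)^k$.

Write $\Phi^k(x,0)=(X_k(x),Y_k(x))$. Then $h_k=Y_k\circ X_k^{-1}$ and $[X_k^{-1}]_1\le(2/\ell)^k$, so Proposition 1(i) gives (i). For $Q=2q$ the growth rate $\Gamma$ is independent of $\varepsilon$. Choose $2\varepsilon\Gamma<1$. By Proposition 1(ii), $h_k\to h$ in $C^q$. Passing to the limit in (2) gives (iii) and $\mathcal Th=h$. ∎

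The next lemma turns an infinitesimal condition on $\Lambda(K)$ into an estimate for all orbit segments in $K$.

**Lemma 2.** *Let $\Phi$ be a $C^1$ map of $\mathbb R^p\times\mathbb R^d$ that restricts to a diffeomorphism of the graph of a $C^1$ map $h$. Suppose $\Delta=y-h(x)$ satisfies $|\Delta\circ\Phi|\le\frac12|\Delta|$. If $K$ is compact and $\max_{\Lambda(K)}\sigma_{p+1}(D\Phi^k)$ is negligible, there is a negligible sequence $\epsilon_k$ with*
$$|\Delta(\Phi^k(z))|\le\epsilon_k|\Delta(z)|,\qquad z\in K_k.$$

*Proof.* Using $(x,\Delta)$ as coordinates changes singular values on $\Lambda(K)$ by bounded factors, so assume $h=0$. The second component of $\Phi$ is then $B(x,y)y$, where $B(x,y)=\int_0^1D_y\Phi_2(x,ty)\,dt$ is continuous. It suffices to bound
$$B_k(z)=B(\Phi^{k-1}(z))\cdots B(z).$$

Since $|y|$ contracts, $\Lambda(K)\subset\{y=0\}$. On $\Lambda(K)$ we therefore have
$$D\Phi^k=\begin{pmatrix}I&0\\0&B_k\end{pmatrix}U_k,\qquad U_k=\begin{pmatrix}G_k&*\\0&I\end{pmatrix},$$
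where $G_k$ is the derivative of $\Phi^k$ along the graph. Compactness and invariance give $\|U_k^{-1}\|\le C^k$. Hence
$$\min(1,\|B_k\|)\le\sigma_{p+1}(I\oplus B_k)\le C^k\sigma_{p+1}(D\Phi^k),$$
so $\max_{\Lambda(K)}\|B_k\|$ is negligible.

Given $\theta\in(0,1)$, choose $m$ with $\|B_m\|<\theta^m$ on $\Lambda(K)$, and hence on a neighborhood $O$ of it. By (1), for $z\in K_k$ the product $B_k(z)$ consists of blocks $B_m$ evaluated in $O$ and at most $2j_0+m$ other bounded factors. Thus $\|B_k(z)\|\le C\theta^k$. ∎

### C. Splitting a Smooth Map Near a Fixed Point

Let $f$ be smooth near $0\in\mathbb R^n$, with $f(0)=0$. Choose linear coordinates in which $Df(0)=A\oplus N$, where $A$ is an invertible $r\times r$ matrix and $N$ is nilpotent. Let $\nu\ge1$ be least with $N^\nu=0$.

**Definition 1.** The map $f$ is *asymptotically constant-rank* if, for some compact neighborhood $V$ of $0$,
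$$\max_{z\in\Lambda(V)}\sigma_{r+1}(Df^k(z))\quad\text{is negligible.} \tag{3}$$

This condition is independent of coordinates and persists when $V$ shrinks. It holds if some $Df^m$ has rank $r$ at each point of $\Lambda(V)$, since the maximum then vanishes for $k\ge m$. In particular, it holds if $\Lambda(V)=\{0\}$.

**Lemma 3.** *Let $\tau$ be a smooth real function near $0$, and let $1\le q\le\infty$. If $q=\infty$, assume that $f$ is asymptotically constant-rank. Then there are $C^q$ coordinates $(x,y)\in\mathbb R^r\times\mathbb R^{n-r}$ centered at $0$ and a $C^q$ function $\vartheta$ such that, near $0$,*
$$f(x,y)=(g(x),b(x,y)),\qquad |b(x,y)|\le\tfrac12|y|, \tag{4}$$
$$\tau(x,y)-\tau(x,0)=\vartheta(x,y)-\vartheta(f(x,y)),\qquad\vartheta(x,0)=0. \tag{5}$$
*Here $Dg(0)=A$, and $D_yb(0)$ is similar to $N$. If $q=\infty$, there are also a compact neighborhood $V$ of $0$ and a negligible sequence $\epsilon_k$ with*
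$$|y(f^k(z))|\le\epsilon_k|y(z)|,\qquad z\in V_k. \tag{6}$$

*Proof.* **Step 1: localization.** Let $V=\{|x|\le1,\ |y|\le1\}$. Conjugate $N$ to a matrix of small norm, replace $f$ by $\delta^{-1}f(\delta\,\cdot)$ with $\delta$ small, and multiply $f-(Ax,0)$ by a fixed bump function equal to 1 near $V$. For any prescribed $\varepsilon>0$ and finite $Q\ge2$, this gives a global map
$$f=(Ax+u,\,v),\qquad\|u\|_Q,\|v\|_Q\le\varepsilon,$$
with $u,v$ compactly supported, which represents the original map near $V$. The procedure requires only $f\in C^Q$. It preserves the identity $v(x,0)=0$ when that holds. If $q=\infty$, we may assume (3) for this $V$.

**Step 2: an extra variable.** Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,\frac12]$ and to 0 on $[1,\infty)$. Fix a smooth $\beta\ge0$ on $\mathbb R^r$ that vanishes exactly on $\{|x|\le1\}$ and is constant on $\{|x|\ge2\}$. Scale $\beta$ so that $\|\beta\|_2$ is below the threshold of Lemma 1 for $L=A\oplus\frac12$ and $q=1$. Choose $j_1\ge1$ so that $\beta(x)\le2^{-j_1}$ implies $|x|\le2$. Define
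$$\Phi_-(x,s,y)=\big(Ax+u(x,y),\ \tfrac12(s-\beta(x)),\ \chi(s)v(x,y)\big),$$
$$\Phi_+(x,s,y)=\big(Ax+u(x,y),\ 2s+\beta(x),\ \chi(s)v(x,y)\big),$$
$$K=\{|x|\le2,\ 0\le s\le1,\ |y|\le1\}.$$
On $\{s=0,\ |x|\le1\}$ both maps keep $s=0$ and act as $f$.

Along a bi-infinite orbit in $K$, the variable $s$ at least doubles at each step, backward for $\Phi_-$ and forward for $\Phi_+$. So $s\equiv0$, and then $\beta(x)\equiv0$. For both maps, therefore,
$$\Lambda(K)=\{(x,0,y):(x,y)\in\Lambda(V)\}.$$
On this set $D\beta=0$ and $\chi'=0$. After reordering coordinates, $D\Phi_\pm^k=Df^k\oplus2^{\pm k}$ there, and hence
$$\max_{\Lambda(K)}\sigma_{r+2}(D\Phi_\pm^k)\le\max_{\Lambda(V)}\sigma_{r+1}(Df^k). \tag{7}$$

**Step 3: the invariant manifold.** If $q<\infty$, Lemma 1 applied to $f$, with $2q$ in place of $q$, gives an invariant graph $y=h(x)$ of class $C^{2q}$.

Suppose $q=\infty$. For small $\varepsilon$, Lemma 1 applies to $\Phi_-$ with base variable $(x,s)$. It gives maps $\hat h_k\to\hat h$ in $C^1$. Put $\Delta=y-\hat h(x,s)$. By (3) and (7), Lemma 2 applies on $K$ and gives a negligible sequence $\epsilon_k$. We claim that
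$$\sup_x|\hat h_k(x,0)-\hat h(x,0)|\quad\text{is negligible.} \tag{8}$$

Given $x$, take the $\Phi_-$-orbit $z_j=(x_j,s_j,y_j)$, $0\le j\le k$, with $y_0=0$ and $z_k=(x,0,\hat h_k(x,0))$. We must bound $|\Delta(z_k)|$. All $|y_j|$ and $|\Delta(z_j)|$ are at most 1. Since $s_k=0$ and $s_j=2s_{j+1}+\beta(x_j)$, we have
$$0\le\beta(x_j)\le s_j\le2^{-j}s_0,\qquad j<k.$$
There are two cases.

- If $s_0\ge1$, the point of the graph of $\hat h$ above $(x_0,s_0)$ is the image of a point with $s\ge1$, where $\chi=0$. Thus $\hat h(x_0,s_0)=0$. So $\Delta(z_0)=0$, and hence $\Delta(z_k)=0$.
- If $s_0<1$, then $z_j\in K$ for $j_1\le j<k$. So $|\Delta(z_k)|\le|\Delta(z_{k-1})|\le\epsilon_{k-1-j_1}$.

This proves (8). By Lemma 1(i) and Proposition 1(ii), $h=\hat h(\cdot,0)$ is smooth. Its graph is $f$-invariant near $0$, because $\Phi_-$ acts as $f$ on $\{s=0,\ |x|\le1\}$.

For finite or infinite $q$ we have $h(0)=0$, since the origin is fixed. Invariance gives $Dh(0)A=N\,Dh(0)$, so $Dh(0)=N^\nu Dh(0)A^{-\nu}=0$. Replace $y$ by $y-h(x)$ and repeat Step 1, with $Q=2q$ if $q$ is finite. We may now assume $v(x,0)=0$, and Step 2 applies to the new map. We also cut off $\tau$ outside a neighborhood of $V$.

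**Step 4: the projection.** Put $\ell=1/\max(1,\|A^{-1}\|)$ and take $\varepsilon\le\ell/4$. Then $g(x)=Ax+u(x,0)$ is a diffeomorphism of $\mathbb R^r$ with $(2/\ell)$-Lipschitz inverse. For $z=(x,y)$ write $(x_j,s_j,y_j)=\Phi_+^j(x,0,y)$, and set
$$\pi_k(z)=g^{-k}(x_k),\qquad \vartheta_k(z)=\sum_{j=0}^{k-1}\big[\tau(x_j,y_j)-\tau(g^{j-k}(x_k),0)\big].$$
Since $|x_{k+1}-g(x_k)|\le|y_k|$, termwise comparison gives
$$|\pi_{k+1}-\pi_k|+|\vartheta_{k+1}-\vartheta_k|\le C(4/\ell)^k|y_k|. \tag{9}$$
Also $|y_k|\le\varepsilon^k$ for $k\ge1$.

If $q<\infty$, Proposition 1(i) gives $[\pi_k]_{2q}+[\vartheta_k]_{2q}=O(\Gamma^k)$ with $\Gamma$ independent of $\varepsilon$. The norm of $\tau$ enters only the implied constant. Choosing $4\varepsilon\Gamma<\ell$ makes both sequences converge in $C^q$.

If $q=\infty$, apply Lemma 2 to $\Phi_+$ and the graph $y=0$, again using (3) and (7). Call the resulting sequence $\epsilon'_k$. There are again two cases.

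- If $s_{k-1}\ge1$, then $y_k=0$.
- If $s_{k-1}<1$, then $0\le\beta(x_j)\le s_{j+1}\le2^{j+2-k}$ for $j\le k-2$. The orbit thus lies in $K$ for $1\le j\le k-2-j_1$, and $|y_k|\le\epsilon'_{k-3-j_1}$.

So the right side of (9) is negligible, uniformly in $z$. The derivatives of $\pi_k$ and $\vartheta_k$ of each order grow at most exponentially, so the limits are smooth.

Call the limits $\pi$ and $\vartheta$. For $|x|\le1$ we have $s_1=0$, whence
$$\pi_k(f(z))=g(\pi_{k+1}(z)),\qquad \vartheta_{k+1}(z)=\tau(z)-\tau(\pi_{k+1}(z),0)+\vartheta_k(f(z)).$$
Moreover $\pi_k(x,0)=x$ and $\vartheta_k(x,0)=0$. Thus $(\pi,y)$ is a coordinate system near $0$ in which (4) and (5) hold. Differentiating $\pi\circ f=g\circ\pi$ gives $D_y\pi(0)N=A\,D_y\pi(0)$. So $D_y\pi(0)=0$, and the linear part of $f$ is unchanged. Finally, (6) is Lemma 2 applied to the localized map $f$, the graph $y=0$ and the set $V$. ∎

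### D. Rates of Attraction

Condition (3) is forced by superexponential attraction, even to a submanifold that is not invariant.

**Lemma 4.** *Let $Z$ be a $C^1$ submanifold through $0$ of dimension $p\le r$. Suppose that for some compact neighborhood $V$ of $0$ and some negligible $\epsilon_k$, we have $\operatorname{dist}(f^k(z),Z)\le\epsilon_k$ on $V_k$. Then $p=r$, and $f$ is asymptotically constant-rank.*

*Proof.* We may assume $\epsilon_k>0$. Choose linear coordinates in which $Z$ is locally a graph $y=h(x)$, $x\in\mathbb R^p$. Shrink $V$ so that $\Delta=y-h(x)$ is Lipschitz on $V$ and $|\Delta|\le C\operatorname{dist}(\cdot,Z)$ there. Let $V'\subset\operatorname{Int}V$ be a compact neighborhood of $0$, let $z\in\Lambda(V')$, and put $\delta_k=\sqrt{\epsilon_k}$.

Since $\delta_k$ is negligible and $f$ is Lipschitz, the closed $\delta_k$-ball about $z$ lies in $V_k$ for all large $k$, uniformly in $z$. For $|w|\le\delta_k$, Proposition 1(i) gives
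$$|f^k(z+w)-f^k(z)-Df^k(z)w|\le C^k\delta_k^2.$$

Let $\sigma=\sigma_{p+1}(Df^k(z))$, and suppose $\sigma>0$. On some $(p+1)$-dimensional subspace we have $|Df^k(z)w|\ge\sigma|w|$. This subspace contains a vector $w$ of length $\delta_k$ whose image has zero $x$-component. For that vector,
$$\sigma\delta_k\le\big|\Delta(f^k(z)+Df^k(z)w)-\Delta(f^k(z))\big|\le C\epsilon_k+C^k\delta_k^2.$$
Hence $\max_{\Lambda(V')}\sigma_{p+1}(Df^k)\le C^k\delta_k$ is negligible. Since $\sigma_r(Df(0)^k)$ is not negligible when $r\ge1$, we must have $p=r$. ∎

Call the fixed point *hyperbolic* if no eigenvalue has modulus 1; zero eigenvalues are allowed. Let $\rho_-$ be the largest modulus of an eigenvalue of $A$ inside the unit circle, and $\rho_+$ the smallest outside it. Define
$$c_*=\frac1{2\nu}\left(\frac1{|\log\rho_-|}+\frac1{\log\rho_+}\right)^{-1}. \tag{10}$$
A term is omitted if $A$ has no eigenvalue on that side, and $c_*=\infty$ if $r=0$.

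**Lemma 5.** *If $0$ is hyperbolic, then $\Lambda(V)=\{0\}$ for small $V$. Moreover, for every $c<c_*$, (6) holds with $\epsilon_k=Ce^{-ck^2}$.*

*Proof.* Choose $0<a<|\log\rho_-|$ and $0<a'<\log\rho_+$, with no upper restriction for an omitted term. Write $z=(z^-,z^+)$ according to the eigenvalues of $Df(0)$ inside and outside the unit circle. Use adapted norms, with $|z|=\max(|z^-|,|z^+|)$.

On a small ball we have $|f(z)^-|\le e^{-a}|z|$. If $z$ also lies in the cone $|z^+|\ge|z^-|$, then $|f(z)^+|\ge e^{a'}|z|$. An orbit in the ball therefore contracts until it enters the cone, and afterwards stays in the cone and expands. So every orbit segment $z_0,\dots,z_k$ in the ball satisfies
$$|z_j|\le C\exp\big(-\min(aj,\,a'(k-j))\big). \tag{11}$$
This gives $\Lambda(V)=\{0\}$ for small $V$. Fix such a $V$. By (1), estimate (11) holds on $V_k$ for every admissible $a,a'$, with a larger constant.

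Lemma 3 now applies with $q=\infty$. Write $b(z)=B(z)y$ and form the products $B_k$ as in Lemma 2. The smooth function $B_\nu$ vanishes at $0$, so $\|B_\nu(z)\|\le C|z|$. Grouping the factors of $B_k$ in blocks of length $\nu$ and using (11), we obtain
$$\log\|B_k(z)\|\le-\frac1\nu\int_0^k\min(at,a'(k-t))\,dt+O(k)=-\frac{k^2}{2\nu(1/a+1/a')}+O(k).$$
Choose $a,a'$ so that $1/(2\nu(1/a+1/a'))>c$. ∎

## III. Hybrid Dynamical Systems

### A. Hybrid Poincaré Map

We use the framework of [1, Section III]. A hybrid system $H=(D,F,R)$ consists of a finite disjoint union $D=\coprod D_j$ of manifolds with boundary, a smooth vector field $F$, and a smooth reset map $R:S\to T$ between submanifolds of $\partial D$. The domains may have different dimensions. The guard $S$ has codimension 1 in $D$. The field $F$ points outward on $S$, and is transverse to $T$ and not outward-pointing there.

Let $\gamma$ be a periodic orbit that visits $D_1,\dots,D_\kappa$ in order. As in [1], these domains may be taken distinct. There is a neighborhood $T_j\subset T$ of the entry point of $\gamma$ in $D_j$, and an embedding $\psi_j:[0,1]\times T_j\to D_j$ parameterizing the trajectories from $T_j$ to the guard. Composing the maps $R\circ\psi_j(1,\cdot)$ gives the smooth Poincaré map $P$ on $\Sigma=T_1$, defined near its fixed point $\xi\in\gamma$. Let $\tau>0$ be the smooth return time. Let $r$ be the number of nonzero eigenvalues of $DP(\xi)$, counted with multiplicity. We call $\gamma$ hyperbolic if $\xi$ is.

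Let $W$ be a thin neighborhood of $\gamma$ in $D$. A trajectory *follows $\gamma$ in $W$* if it stays in $W$ and is reset only near the exit points of $\gamma$. The second requirement is automatic if $\gamma$ meets $\partial D$ transversally.

For $w\in W$, let $\eta(w)$ be the time until the next reset into $D_1$, and let $\alpha(w)\in\Sigma$ be the state just after that reset. Both are smooth on each $W\cap D_j$ by the implicit function theorem. Where $\gamma$ is tangent to $\partial D$, we extend $D_j$ and $F$ slightly past the boundary to define them. On $\Sigma$ we have $\eta=\tau$ and $\alpha=P$.

**Remark 1.** The Poincaré maps on two entry sections have the form $\varphi_1\circ\varphi_2$ and $\varphi_2\circ\varphi_1$, and $(\varphi_1\circ\varphi_2)^{k+1}=\varphi_1\circ(\varphi_2\circ\varphi_1)^k\circ\varphi_2$. Hence neither $r$ nor condition (3) depends on which domain is labeled $D_1$.

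### B. Subsystems and Reductions

Let $Z\subset\Sigma$ be a $C^q$ submanifold through $\xi$ on which $P$ restricts to a local diffeomorphism $g$ of $Z$ at $\xi$. Necessarily $\dim Z\le r$. Carrying a small neighborhood $U\subset Z$ of $\xi$ once around the cycle sweeps out submanifolds of the $D_j$, each of dimension $\dim Z+1$. Gluing their ends by $R$, as in the proof of [1, Theorem 1], gives a dynamical system $(M,G)$ without boundary that embeds in $H$ and contains $\gamma$.

We need an explicit model for $M$. In a chart of $Z$, extend $g$ to a diffeomorphism of $\mathbb R^{\dim Z}$, and extend $\tau|_Z$ to a function bounded between positive constants. Form the suspension
$$(\mathbb R^{\dim Z}\times\mathbb R)\big/\big((x,t+\tau(x))\sim(g(x),t)\big),\qquad G=\partial/\partial t.$$
This is a $C^q$ manifold with a $C^q$ flow. Then $M$ is its open subset
$$\{[x,t]:x\in U,\ 0<t<\tau(x)\}\cup\{[x,0]:x\in U\cap g(U)\}.$$
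The embedding identifies $[x,t]$ with the state reached from $x$ after time $t$.

**Definition 2.** We call $(M,G)$ a *$C^q$ subsystem* with section $Z$. It *attracts at rate $\epsilon_k$* if, for some compact neighborhood $V\subset\Sigma$ of $\xi$,
$$\operatorname{dist}(P^k(z),Z)\le C\epsilon_k,\qquad z\in V_k.$$
It attracts *superexponentially* if $\epsilon_k$ can be taken negligible, and *in bounded time* if $\epsilon_k$ can be taken zero for large $k$.

The maps $\psi_j$ and $R$ are locally Lipschitz. So a trajectory that has completed $k$ cycles near $\gamma$ stays within $C\epsilon_k$ of $M$ throughout the next cycle. If $\gamma$ is unstable, the estimate applies for as long as the trajectory remains nearby.

**Definition 3.** A *$C^q$ reduction* is an $(r+1)$-dimensional $C^q$ subsystem together with a $C^q$ map $\Pi:W\to M$ on a neighborhood $W$ of $\gamma$, such that:

- $\Pi$ is the identity on $M\cap W$;
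- $\Pi$ takes each trajectory that follows $\gamma$ in $W$ to a trajectory of $G$, with the same time parameterization.

### C. Hybrid Invariant Subsystem

**Theorem 1.** *Let $\gamma$ be a periodic orbit of a smooth hybrid system, with Poincaré map $P$, and let $r$ be the number of nonzero eigenvalues of $DP(\xi)$.*

*(a) For every finite $q\ge1$ there is a $C^q$ reduction.*

*(b) The following are equivalent:*

  1. *$P$ is asymptotically constant-rank;*
  2. *some $C^1$ subsystem attracts superexponentially;*
  3. *there is a $C^\infty$ reduction that attracts superexponentially.*

*(c) If $\gamma$ is hyperbolic, there is a $C^\infty$ reduction that attracts at rate $e^{-ck^2}$ for every $c<c_*$, where $c_*$ is given by (10).*

*(d) Some $C^1$ subsystem attracts in bounded time if and only if some iterate $P^m$ has constant rank $r$ near $\xi$. In that case there is a $C^\infty$ reduction whose section is reached within $m$ cycles from every point of $\Sigma$ near $\xi$.*

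*Proof.* Apply Lemma 3 to $P$ and the return time $\tau$, either with $q$ finite or with $q=\infty$ under condition 1. By (4), $Z=\{y=0\}$ is the section of an $(r+1)$-dimensional $C^q$ subsystem. Define a $C^q$ map into the suspension by
$$\Pi(w)=\big[\,x(\alpha(w)),\ -\eta(w)-\vartheta(\alpha(w))\,\big].$$
If $w=[x,t]\in M$, then $\Pi(w)=[g(x),t-\tau(x,0)]=w$. In particular $\Pi$ fixes $\gamma$, so we may shrink $W$ until $\Pi(W)\subset M$.

Between resets into $D_1$, the map $\alpha$ is constant along a trajectory and $\eta$ decreases at unit rate. The image of the trajectory therefore follows $G$. At a reset to $z=(x,y)\in\Sigma$, the value of $\Pi$ just before the reset is $[x,-\vartheta(z)]$. The value just after is
$$[g(x),-\tau(z)-\vartheta(P(z))]=[x,\ \tau(x,0)-\tau(z)-\vartheta(P(z))]=[x,-\vartheta(z)],$$
by (5). So we have a reduction.

This proves (a) and, with (6), the implication 1 ⇒ 3. The implication 3 ⇒ 2 is immediate, and 2 ⇒ 1 is Lemma 4. Part (c) follows from Lemma 5.

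For (d), suppose $P^m$ maps a neighborhood of $\xi$ into the section of a subsystem. Its rank is then at most $r$ there. Its rank is at least $r$ at $\xi$, and hence nearby.

Conversely, suppose $P^m$ has constant rank $r$ near $\xi$. Then condition 1 holds. In the smooth coordinates (4), write $P^m(x,y)=(g^m(x),b_m(x,y))$. Since $Dg^m$ is invertible, rank $r$ forces $D_yb_m=0$. As $b_m(x,0)=0$, we get $b_m\equiv0$ near $\xi$. ∎

**Remark 2.** The rank of $DP(\xi)$ is less than $\min_j\dim D_j$, so $DP(\xi)^m$ has rank $r$ whenever $m\ge\min_j\dim D_j$. Part (d) therefore contains [1, Theorem 1], and adds a converse and the projection $\Pi$.

**Corollary 1.** *A superexponentially attracting $C^\infty$ reduction exists if some $DP^m$ has rank $r$ on $\Lambda(V)$, for some compact neighborhood $V$ of $\xi$. In particular, one exists whenever $\gamma$ is asymptotically stable.*

*Proof.* The first hypothesis implies (3). If $\gamma$ is asymptotically stable, then $P^k\to\xi$ uniformly on a small compact neighborhood $V$. Hence $\Lambda(V)\subset\bigcap_kP^k(V)=\{\xi\}$. ∎

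**Corollary 2.** *For each reduction constructed in Theorem 1, $\gamma$ is stable, or asymptotically stable, for $H$ exactly when it is so for $(M,G)$.*

*Proof.* It suffices to compare $P$ with $g$. By (4), an orbit satisfies $x_k=g^k(x_0)$ and $|y_k|\le2^{-k}|y_0|$ while it remains in the chart. ∎

## IV. Examples

Every smooth map $P$ of $\mathbb R^n$ fixing $0$ is the Poincaré map of a hybrid system: take $D=[0,1]\times\mathbb R^n$, $F=\partial/\partial t$ and $R(1,z)=(0,P(z))$. We therefore specify only $P$. The section of an $(r+1)$-dimensional subsystem is tangent to the sum of the generalized eigenspaces of the nonzero eigenvalues. In each example it is thus locally a graph, with $y$ a function $h$ of the other variables.

### A. Quadratic Resets

**Example 1.** Let $P(x,y)=(x/2,\ xy+x)$. Every iterate has rank 1 at the origin and rank 2 where $x\ne0$, so no subsystem attracts in bounded time. Theorem 1(c) gives a $C^\infty$ reduction, with $c_*=\frac12\log2$.

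Any invariant graph satisfies $h(x/2)=xh(x)+x$. Its Taylor coefficients are therefore $h_j=2^{j(j+1)/2}$ for $j\ge1$, and the series diverges. Thus $C^\infty$ cannot be improved to analytic, even for an exponentially stable polynomial system (cf. [13]).

**Example 2.** Following the resonance mechanism of [11], add a neutral variable:
$$P(x,\mu,y)=(x/2,\ \mu,\ (\mu+x)y+x).$$
Let $h_j(\mu)$ be the Taylor coefficients in $x$ of a smooth invariant graph. Then $h_0=0$, $(\frac12-\mu)h_1=1$, and $(2^{-j}-\mu)h_j=h_{j-1}$ for $j\ge2$. Hence
$$h_j(\mu)\prod_{i=1}^j(2^{-i}-\mu)=1.$$
This is impossible at $\mu=2^{-j}$, and these values accumulate at $0$. So Theorem 1(a) fails for $q=\infty$.

### B. Sharpness of the Rate

**Proposition 2.** *Let $A\oplus N$ be hyperbolic, with $0<r<n$. There is a quadratic $P$ with this linear part for which no subsystem attracts at rate $e^{-ck^2}$ with $c>c_*$.*

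*Proof.* Take a Jordan chain $e_1,\dots,e_\nu$, with $Ne_i=e_{i+1}$ for $i<\nu$ and $Ne_\nu=0$. Choose a matrix $J$ with $Je_\nu=e_1$ and $Je_i=0$ for $i<\nu$. Let $X_\pm$ be invariant lines or planes on which $A$ is $\rho_\pm$ times an isometry, for suitable inner products. Omit one of them if the corresponding term of (10) is omitted. Choose a linear functional $\omega$ that is nonzero on each, and set
$$P(x,y)=(Ax,\ Ny+\omega(x)Jy).$$

Fix a compact neighborhood $V$ of $0$. Let $w_\pm$ be independent and uniformly distributed in the $\delta$-balls of $X_\pm$. Consider the orbit with
$$x_j=A^jw_-+A^{j-k}w_+,\qquad y_0=\delta e_1.$$
For small $\delta$, independent of $k$, it stays in $V$ for $0\le j\le k$. It satisfies
$$\log|y_k|=\sum_{1\le i\le k/\nu}\log|\omega(x_{i\nu-1})|+O(1).$$

If a real random variable $Y$ has bounded density, then $\mathbb E\log|Y+t|$ is bounded below, uniformly in $t$, in terms of the bound on the density. The laws of $\rho_-^{-j}\omega(A^jw_-)$ and $\rho_+^{k-j}\omega(A^{j-k}w_+)$ have bounded densities and do not depend on $j$ or $k$. Conditioning on $w_+$ and on $w_-$ in turn gives
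$$\mathbb E\log|\omega(x_j)|\ge-\min\big(j|\log\rho_-|,\ (k-j)\log\rho_+\big)-C.$$
Summing, we find that some choice of $w_\pm$ gives $|y_k|\ge\exp(-c_*k^2-Ck)$.

By Lemma 4, a superexponentially attracting section $Z$ has dimension $r$, so it is locally a Lipschitz graph over $x$. Both $(x_k,y_k)$ and $(x_k,0)$ belong to $P^k(V_k)$. For small $V$, one of them lies at distance at least $|y_k|/C$ from $Z$. ∎

### C. Multipliers on the Unit Circle

**Proposition 3.** *Suppose $r<n$ and $A$ has an eigenvalue of modulus 1. There is a smooth $P$ with linear part $A\oplus N$ that has no $C^\infty$ subsystem of dimension $r+1$.*

*Proof.* Choose an inner product on $\mathbb R^r$ and an invariant subspace $X$ that is either a line on which $A=\pm1$, or a plane $X\cong\mathbb C$ on which $A$ is a rotation $e^{\mathrm i\phi}$. Let $w\in X$ be a unit vector. Put $t_j=4^{-j}$, and let $\mathcal S_j$ be the shell $\big||x|-t_j\big|<t_j/4$.

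If $X$ is a line, put $g_0=A$. If $X$ is a plane, choose $\phi_j\in2\pi\mathbb Q$ converging to $\phi$ so fast that some smooth function $\tilde\phi$ equals $\phi_j$ on each $\mathcal S_j$. Then put
$$g_0(x)=Ax+(e^{\mathrm i\tilde\phi(x)}-e^{\mathrm i\phi})\operatorname{pr}_Xx.$$
In both cases $Dg_0(0)=A$. For small $t$, the points $(t_j+t)w$ are periodic for $g_0$, with a common least period $n_j$ and with orbits in $\mathcal S_j$.

Choose bump functions $\zeta_j,\zeta_j'$ supported in $\mathcal S_j$. Let $\zeta_j$ equal 1 near $t_jw$ and vanish near the other points of its orbit. Let $\zeta_j'$ equal 1 near the whole orbit. With $l_j(x)=\langle x,w\rangle-t_j$, define
$$g(x)=g_0\Big(x-\sum_j(1-\lambda_j)\zeta_j(x)l_j(x)w\Big),\qquad \mu=\sum_j\lambda_j^{q_j/n_j}\zeta_j',\qquad u=\sum_j\delta_j\zeta_jl_j^{q_j}.$$
Choose $\lambda_j\in(0,1)$ close to 1, then the integer $q_j$ large, then $\delta_j>0$ small, so that the $j$th term of each series has $C^j$ norm at most $2^{-j}$. The three sums are then smooth and flat at $0$.

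Since $N$ is singular, there are a linear functional $\omega$ and a vector $y_*$ with $\omega N=0$ and $\omega(y_*)=1$. Set
$$P(x,y)=\big(g(x),\ Ny+\mu(x)y+u(x)y_*\big).$$

Suppose $y=h(x)$ is a smooth graph that is invariant near $0$. Take $j$ large and put $\varphi(t)=\omega(h((t_j+t)w))$. Applying invariance $n_j$ times gives, for small $t$,
$$\varphi(\lambda_jt)=\lambda_j^{q_j}\varphi(t)+\delta_j\lambda_j^{q_j(n_j-1)/n_j}\,t^{q_j}.$$
Differentiating $q_j$ times at $t=0$ yields $\delta_j=0$, a contradiction. ∎

Together with Theorem 1(c), this identifies the linearizations that guarantee a smooth reduction.

**Corollary 3.** *Let $L$ be a singular square matrix. Every smooth hybrid periodic orbit with $DP(\xi)=L$ admits a $C^\infty$ reduction if and only if $L$ has no eigenvalue of modulus 1.*

## V. Discussion

Constant rank on an open set is hard to certify from data, and a small nonlinear perturbation can destroy it without changing the linearization. For a hyperbolic gait, Theorem 1 shows that such a perturbation only turns exact arrival into decay at rate $e^{-ck^2}$. A smooth template of the same dimension remains, and that dimension and the threshold $c_*$ can be read from one Jacobian.

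The projection $\Pi$ also makes the template an exact model of $r+1$ smooth observables, even for trajectories that never land on it. Any phase function or Floquet coordinate on $(M,G)$ pulls back through $\Pi$ to a function that is continuous across the resets along $\gamma$ and obeys the same evolution law.

The results are local and assume isolated transitions that cross the guard transversally. When (3) fails, superexponential attraction is impossible, but a $C^\infty$ reduction may still exist, as it does for $P(x,\mu,y)=(x/2,\mu,\mu y)$. We do not characterize those individual systems. Proposition 3 shows that the linearization cannot do so.
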